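\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[pdfborder={0 0 0}]{hyperref}
\usepackage{geometry}

\title{A martingale proof of the (size$-\alpha$)-biased ordering\\ of samples from GEM and Gibbs frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GEM}{\mathsf{GEM}}
\newcommand{\EPPF}{\mathsf{EPPF}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\Pbul}{P_{\bullet}}
\newcommand{\Qbul}{Q_{\bullet}}
\newcommand{\tilPi}{\widetilde{\Pi}}
\newcommand{\sizem}{\mbox{(size$-\alpha$)}}
\newcommand{\giv}{\,|\,}
\newcommand{\Nup}{N^{X\uparrow}}
\newcommand{\Nstar}{N^{*}}
\newcommand{\bn}{\mathbf{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Pitman and Yakubovich showed that in a sample from Gibbs$(\alpha)$ frequencies listed in size-biased order, and in particular from $\GEM(\alpha,\theta)$, the clusters arranged by value are in $\sizem$-biased random order. We give a short, self-contained proof. The chance that a $\sizem$-biased order puts $k$ given clusters in a given succession is a bounded martingale as the sample grows. Its initial value is the asserted formula, and the mean of its limit is the probability to be computed. Read backwards, one step of the argument also proves the converse which those authors proposed.
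\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the order in which clusters of equal values are arranged in a sample from a random discrete distribution $\Pbul=(P_1,P_2,\ldots)$ on the positive integers. A \emph{sample} is a sequence $X_1,X_2,\ldots$ which, given $\Pbul$, is i.i.d.\ with law $\Pbul$. In population genetics $P_j$ may be the frequency of the $j$th oldest allele, and then sorting the clusters by value sorts them by age. The standard example is $\GEM(\alpha,\theta)$, for $0\le\alpha<1$ and $\theta>-\alpha$, where
\begin{equation}\label{gem}
P_j=H_j\prod_{i<j}(1-H_i)\qquad\text{for independent $H_i$ with beta$(1-\alpha,\theta+i\alpha)$ laws.}
\end{equation}

Donnelly and Tavar\'e \cite{DT} found that for $\alpha=0$ the value-ordered clusters are in size-biased random order. Pitman and Yakubovich \cite{PY} discovered that for general $\alpha$ the right notion is the \emph{$\sizem$-biased} order, in which clusters are drawn without replacement and a cluster of size $r$ has weight $r-\alpha$.

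\begin{theorem}[{\cite[Theorem 1.1]{PY}}]\label{thm:gem}
The clusters of a\/ $\GEM(\alpha,\theta)$ sample of any size $n$, listed by increasing value, are in $\sizem$-biased random order.
\end{theorem}

Their main theorem, restated below as Theorem \ref{thm:gibbs}, extends this to all Gibbs$(\alpha)$ frequencies in size-biased order. The one proof of it known to us is theirs. It rests on a representation \cite[Lemma 3.2]{PY}, quoted from \cite{PY0}: if the clusters of an infinite exchangeable partition are renumbered as they are met by the elements $n+1,n+2,\ldots$, then the numbers received by $1,\ldots,n$ form a sample from the size-biased frequencies. The Chinese restaurant process is then followed through the random times at which its first tables are rediscovered.

The proof given here needs neither that representation nor any random times. It concerns the single function
\begin{equation}\label{f}
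f(x_1,\ldots,x_k):=\prod_{i=1}^k\frac{x_i}{x_i+\cdots+x_k}\qquad(x_1,\ldots,x_k>0).
\end{equation}
The probability that $k$ observed species come in a given order is the mean of $f$ at their population frequencies. The theorem says that this mean equals $f$ at their sample counts minus $\alpha$. These two quantities are the two ends of one martingale, and the martingale property is a one-line identity for $f$. The argument works unchanged for $\alpha<0$. It also shows where the Gibbs form is forced, and so yields the converse left open in \cite[\S1]{PY}.

Section \ref{sec:bac} fixes notation, and Section \ref{sec:main} contains the proof. Section \ref{sec:related}, on which that proof does not depend, gives the converse and a derivation of Theorem \ref{thm:gem} from \eqref{gem} alone.

\section{Background and notation}\label{sec:bac}

For a vector $x=(x_1,\ldots,x_k)$ write $|x|:=x_1+\cdots+x_k$, $x':=(x_2,\ldots,x_k)$ and $x-\alpha:=(x_1-\alpha,\ldots,x_k-\alpha)$. Adding $1$ to the coordinate $x_j$ gives $x+e_j$. Rising factorials are denoted by $(a)_r$. Frequencies always sum to $1$.

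\subsection{Partitions generated by a sample}

Let $\Pi_n$ be the partition of $[n]:=\{1,\ldots,n\}$ into clusters on which $X_i$ is constant, and let $\tilPi_n$ be the list of these clusters by increasing value. The cluster sizes form the sequence $\Nup_{\bullet:n}$ when listed by value, and $\Nstar_{\bullet:n}$ when listed in order of appearance, that is, by least elements.

Throughout, $(C_1,\ldots,C_k)$ is an ordered partition of $[n]$ with sizes $\bn=(n_1,\ldots,n_k)$. By exchangeability, the probabilities that $\Pi_n=\{C_1,\ldots,C_k\}$ and that $\tilPi_n=(C_1,\ldots,C_k)$ depend only on $\bn$. The former is the \emph{exchangeable partition probability function} ($\EPPF$), written $p(\bn)$.

\subsection{Biased random orders}

Take countably many items with positive weights of finite sum. Their \emph{biased order} is obtained by drawing them without replacement, each draw being proportional to weight among the items left. The \emph{size-biased permutation} of a discrete distribution lists its positive atoms in this way, with their masses as weights. A finite list is padded with zeros.

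We recall a familiar construction; see for instance \cite{G23}. Give each item an independent exponential clock whose rate is its weight. The first clock to ring is chosen proportionally to its rate, and the others then start afresh. So the clocks ring in biased order. The same reasoning applies to any $k$ of the clocks taken by themselves. Hence, whatever the other items are,
\begin{equation}\label{race}
\text{$k$ given items of weights $x_1,\ldots,x_k$ come in that relative order with probability $f(x)$.}
\end{equation}

\subsection{Gibbs frequencies}

For $\alpha<1$, say that a random discrete distribution $\Qbul$ has \emph{Gibbs$(\alpha)$ frequencies} if a sample from it has an $\EPPF$ of the form
\begin{equation}\label{gibbs}
p(\bn)=V_{k:n}\prod_{i=1}^k(1-\alpha)_{n_i-1}
\end{equation}
for some numbers $V_{k:n}\ge0$; see \cite{GP}. An exchangeable partition whose limit frequencies sum to $1$ is distributed as the partition generated by sampling from them \cite{K}. So the size-biased permutation of such a $\Qbul$ is what \cite{PY} calls the size-biased presentation of the limit frequencies of a Gibbs$(\alpha)$ partition.

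Dividing two instances of \eqref{gibbs} gives the Chinese restaurant rule:
\begin{equation}\label{crp}
\text{given $\Pi_m$, element $m+1$ joins a given cluster of size $r$ with probability $c_m(r-\alpha)$.}
\end{equation}
Here $c_m=V_{\ell:m+1}/V_{\ell:m}$ when $\Pi_m$ has $\ell$ clusters. All that matters is that $c_m$ is the same for every cluster.

It is classical \cite[Theorem 3.2]{CSP} that $\GEM(\alpha,\theta)$ is the law of the size-biased permutation of the Gibbs$(\alpha)$ frequencies with
\begin{equation}\label{Vgem}
V_{k:n}=\frac{(\theta+\alpha)\cdots(\theta+(k-1)\alpha)}{(\theta+1)_{n-1}}.
\end{equation}
Thus Theorem \ref{thm:gem} is a special case of Theorem \ref{thm:gibbs}. This classical fact is also recovered in Section \ref{sec:gem}.

\section{Main results}\label{sec:main}

The following is \cite[Theorem 3.1]{PY}, where $0\le\alpha<1$ is assumed.

\begin{theorem}\label{thm:gibbs}
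Let $\alpha<1$, and let $\Pbul$ be the size-biased permutation of Gibbs$(\alpha)$ frequencies $\Qbul$ with\/ $\EPPF$ $p$. In a sample from $\Pbul$, for every ordered partition $(C_1,\ldots,C_k)$ of\/ $[n]$,
\begin{equation}\label{main}
\BP[\tilPi_n=(C_1,\ldots,C_k)]=f(\bn-\alpha)\,p(\bn).
\end{equation}
That is, given $\Pi_n$, the value order of the clusters is $\sizem$-biased. Consequently $\Nup_{\bullet:n}$ is a $\sizem$-biased permutation of $\Nstar_{\bullet:n}$, and
\begin{equation}\label{sizes}
\begin{aligned}
\BP[\Nup_{\bullet:n}=\bn]&=\binom{n}{n_1,\ldots,n_k}f(\bn-\alpha)\,p(\bn),\\
\BP[\Nstar_{\bullet:n}=\bn]&=\binom{n}{n_1,\ldots,n_k}f(\bn)\,p(\bn).
\end{aligned}
\end{equation}
\end{theorem}

The only calculation in the proof is this one.

\begin{lemma}\label{lmm:key}
For all $x\in(0,\infty)^k$ we have $\sum_{j=1}^k x_jf(x+e_j)=|x|\,f(x)$.
\end{lemma}

\begin{proof}
For $k=1$ we have $f\equiv1$. For $k\ge2$, use $f(x)=x_1f(x')/|x|$, and apply the case $k-1$ to the terms with $j\ge2$:
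\[
\sum_{j=1}^k x_jf(x+e_j)=\frac{x_1}{|x|+1}\Bigl((x_1+1)f(x')+|x'|f(x')\Bigr)=x_1f(x')=|x|\,f(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}]
Take an infinite sample from $\Qbul$ and, independently given $\Qbul$, number the atoms of $\Qbul$ in size-biased order. The numbers of the sampled atoms form a sample from $\Pbul$, with the same partitions $\Pi_m$. We may assume $p(\bn)>0$, and we condition throughout on $\Pi_n=\{C_1,\ldots,C_k\}$. Let $W=(W_1,\ldots,W_k)$, where $W_i>0$ is the mass of the atom sampled by the members of $C_i$. By \eqref{race}, the probability that $\tilPi_n=(C_1,\ldots,C_k)$ is $\BE f(W)$.

For $m\ge n$ let $Z_m=(Z_{m,1},\ldots,Z_{m,k})$, where $Z_{m,i}$ is the size, minus $\alpha$, of the cluster of $\Pi_m$ containing $C_i$. By \eqref{crp}, given $\Pi_m$, this vector moves to $Z_m+e_j$ with probability $c_mZ_{m,j}$, and otherwise stays where it is. So by Lemma \ref{lmm:key},
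\[
\BE\bigl[f(Z_{m+1})-f(Z_m)\bigm|\Pi_m\bigr]=c_m\sum_{j=1}^kZ_{m,j}\bigl(f(Z_m+e_j)-f(Z_m)\bigr)=0.
\]
By the law of large numbers, $Z_m/m\to W$ almost surely. Since $f$ is continuous, bounded by $1$ and unchanged by scaling,
\[
f(\bn-\alpha)=f(Z_n)=\BE f(Z_m)=\BE f(Z_m/m)\longrightarrow\BE f(W)\qquad(m\to\infty).
\]
This proves \eqref{main}.

Formulas \eqref{sizes} follow by counting. There are $\binom{n}{n_1,\ldots,n_k}$ ordered partitions with sizes $\bn$. With $\nu_i:=n_i+\cdots+n_k$, the number of them that are in order of appearance is $\prod_i\binom{\nu_i-1}{n_i-1}=\binom{n}{n_1,\ldots,n_k}f(\bn)$.
\end{proof}

We add two remarks on the origins of this argument.

\smallskip\noindent$\bullet$
Lemma \ref{lmm:key} says that $f$ is harmonic for P\'olya's urn. For $k=2$ this is the textbook martingale of proportions. The equality $\BE f(W)=f(\bn-\alpha)$ could also be deduced from the Dirichlet limit of the urn \cite{BM}, combined with the independence of the stick-breaking factors of a Dirichlet vector. The lemma makes both of those results unnecessary.

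\smallskip\noindent$\bullet$
The identity in the lemma is implicit in \cite[Corollary 3.3]{PY}, where it expresses that the seating probabilities of an ordered Chinese restaurant sum to $1$. There it comes out as a consequence of the theorem. Pitman and Yakubovich note that their ordered restaurant can be checked algebraically. They suggest that another proof might then follow from Gnedin's representation of composition structures \cite{G97}, if the representing distribution could be identified. The proof above is in that spirit, but the scale invariance of $f$ takes the place of both the representation theorem and the identification.

\section{Related calculations}\label{sec:related}

\subsection{The converse of Theorem \ref{thm:gibbs}}

The hypothesis on zeros below is needed because a size-biased permutation has its zeros last. It holds in the setting of \cite{PY}, where all $P_j>0$.

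\begin{theorem}\label{thm:converse}
Let $\alpha<1$, and let $\Pbul$ be a random discrete distribution in which no zero term precedes a positive one. Suppose that for every $n$ the value-ordered clusters of a sample from $\Pbul$ are $\sizem$-biased, meaning that \eqref{main} holds with $p$ the\/ $\EPPF$ of the sample. Then $p$ has the form \eqref{gibbs}, and $\Pbul$ has the law of its own size-biased permutation.
\end{theorem}

\begin{proof}
Fix $i\in[k]$ and put $a:=\bn-\alpha$. Given $\Pi_n=\{C_1,\ldots,C_k\}$, the cluster $C_i$ has the least value among $C_1,\ldots,C_k$ with probability $a_i/|a|$. Now condition also on $\Pi_{n+1}$. By the hypothesis for $n+1$ and \eqref{race}, this probability is unchanged if $n+1$ starts a new cluster, and it becomes $(a_i+\delta_{ij})/(|a|+1)$ if $n+1$ joins $C_j$. The mean change must vanish, so
\[
\sum_{j=1}^kp(\bn+e_j)\Bigl(\frac{a_i+\delta_{ij}}{|a|+1}-\frac{a_i}{|a|}\Bigr)=0,
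\qquad\text{that is,}\qquad
\frac{p(\bn+e_i)}{a_i}=\frac1{|a|}\sum_{j=1}^kp(\bn+e_j).
\]
This holds trivially when $p(\bn)=0$. Setting $v(\bn):=p(\bn)/\prod_j(1-\alpha)_{n_j-1}$, we see that $v(\bn+e_i)$ does not depend on $i$. Thus $v$ is unchanged when a unit is moved from a part greater than $1$ to another part. Such moves take every composition of $n$ with $k$ parts to $(n-k+1,1,\ldots,1)$. Hence $v(\bn)$ depends only on $k$ and $n$, which is \eqref{gibbs}.

By Theorem \ref{thm:gibbs}, for each $n$ the law of $\Nup_{\bullet:n}$ is now the same whether we sample from $\Pbul$ or from its size-biased permutation. Neither sequence has a zero before a positive term. So in each case $\Nup_{\bullet:n}/n$, padded with zeros, converges coordinatewise almost surely to the sequence being sampled. The two sequences therefore have the same law.
\end{proof}

Passing from a prediction rule to the Gibbs form, as in the middle of this proof, is in the tradition of sufficientness postulates; compare \cite{BBFT}.

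\subsection{Theorem \ref{thm:gem} from the stick-breaking factors}\label{sec:gem}

For $\GEM(\alpha,\theta)$ there is a second proof in \cite[\S4.1]{PY}, based on a recursion credited there to a referee. It decomposes over the least sample value and sums hypergeometric series. The series disappear if one asks only whether the value $1$ occurs.

Let $g_\theta(\bn)$ be the left side of \eqref{main} under $\GEM(\alpha,\theta)$, and define $p_\theta$ by \eqref{gibbs} and \eqref{Vgem}. Give $f$, $g_\theta$ and $p_\theta$ the value $1$ on the empty composition. By \eqref{gem}, the sequence $(P_2,P_3,\ldots)/(1-H_1)$ is $\GEM(\alpha,\theta+\alpha)$ and independent of $H_1$. Hence
\begin{equation}\label{rec}
g_\theta(\bn)=s\,g_{\theta+\alpha}(\bn')+t\,g_{\theta+\alpha}(\bn),
\end{equation}
where
\[
s:=\BE H_1^{n_1}(1-H_1)^{n-n_1}=\frac{(1-\alpha)_{n_1}(\theta+\alpha)_{n-n_1}}{(\theta+1)_n},
\qquad
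t:=\BE(1-H_1)^n=\frac{(\theta+\alpha)_n}{(\theta+1)_n}.
\]
Direct substitution gives
\[
s\,p_{\theta+\alpha}(\bn')=\frac{n_1-\alpha}{\theta+n}\,p_\theta(\bn),
\qquad
t\,p_{\theta+\alpha}(\bn)=\frac{\theta+k\alpha}{\theta+n}\,p_\theta(\bn).
\]
Since $(n_1-\alpha)f(\bn'-\alpha)=(n-k\alpha)f(\bn-\alpha)$, the function $f(\bn-\alpha)p_\theta(\bn)$ also satisfies \eqref{rec}, and so does the difference $d_\theta(\bn):=g_\theta(\bn)-f(\bn-\alpha)p_\theta(\bn)$.

By induction on $k$, we may assume that $d_\theta(\bn')=0$ for all $\theta$. Then iterating \eqref{rec} gives
\[
d_\theta(\bn)=\BE\bigl[(1-P_1-\cdots-P_m)^n\bigr]\,d_{\theta+m\alpha}(\bn).
\]
The first factor tends to $0$ as $m\to\infty$. The second stays bounded, since \eqref{Vgem} is at most $1$ when $\theta\ge0$. So $d_\theta(\bn)=0$. Summing over the $k!$ orders of the clusters shows that $p_\theta$ is the $\EPPF$, and Theorem \ref{thm:gem} follows. By Theorem \ref{thm:converse}, this also recovers the fact that $\GEM(\alpha,\theta)$ is in size-biased order.

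\begin{thebibliography}{99}

\bibitem{BBFT}
S. Bacallado, M. Battiston, S. Favaro and L. Trippa, \emph{Sufficientness postulates for Gibbs-type priors and hierarchical generalizations}, Statist. Sci. \textbf{32} (2017), 487--500.

\bibitem{BM}
D. Blackwell and J. B. MacQueen, \emph{Ferguson distributions via P\'olya urn schemes}, Ann. Statist. \textbf{1} (1973), 353--355.

\bibitem{DT}
P. Donnelly and S. Tavar\'e, \emph{The ages of alleles and a coalescent}, Adv. in Appl. Probab. \textbf{18} (1986), 1--19.

\bibitem{G97}
A. Gnedin, \emph{The representation of composition structures}, Ann. Probab. \textbf{25} (1997), 1437--1450.

\bibitem{G23}
A. Gnedin, \emph{Infinite size-biased orders}, arXiv:2309.15799 (2023).

\bibitem{GP}
A. Gnedin and J. Pitman, \emph{Exchangeable Gibbs partitions and Stirling triangles}, Zap. Nauchn. Sem. POMI \textbf{325} (2005), 83--102.

\bibitem{K}
J. F. C. Kingman, \emph{The representation of partition structures}, J. London Math. Soc. (2) \textbf{18} (1978), 374--380.

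\bibitem{CSP}
J. Pitman, \emph{Combinatorial stochastic processes}, Lecture Notes in Math. 1875, Springer, 2006.

\bibitem{PY0}
J. Pitman and Yu. Yakubovich, \emph{Extremes and gaps in sampling from a GEM random discrete distribution}, Electron. J. Probab. \textbf{22} (2017), no. 44, 1--26.

\bibitem{PY}
J. Pitman and Yu. Yakubovich, \emph{Ordered and size-biased frequencies in GEM and Gibbs' models for species sampling}, Ann. Appl. Probab. \textbf{28} (2018), 1793--1820. References here are to the version arXiv:1704.04732.

\end{thebibliography}
\end{document}
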